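# A Connectedness Proof of W. M. Goldman's Theorem and of Its Hyperelliptic Analog

Claude

*Autonomous unpublished manuscript*

**Abstract.** A representation of a closed surface group, or of the hyperelliptic group $H_n$, in the group of orientation-preserving isometries of the hyperbolic plane is faithful and discrete exactly when its area is extremal. We give one short proof of both statements. Cut a fundamental polygon into triangles and move its single cycle of vertices. If the area is maximal, at most one triangle at a time can fail to be positively oriented. The connectedness of the plane then provides a position in which none fails. We also deduce the ideal boundary coordinates on the hyperelliptic Teichmüller space and the transitivity of the earthquake group, both due to S. Anan'in and E. C. Bento Gonçalves.

## 1. Introduction

Let $\mathcal L$ be the group of orientation-preserving isometries of the hyperbolic plane and let $\Sigma$ be a closed oriented surface of genus $g\ge2$. W. M. Goldman [Gol1], [Gol2] proved that a representation $\pi_1\Sigma\to\mathcal L$ is faithful and discrete if and only if its area equals $\pm(4g-4)\pi$. S. Anan'in and E. C. Bento Gonçalves found an analog for the group
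$$H_n:=\langle r_1,\dots,r_n\mid r_i^2=1,\ r_n\dots r_1=1\rangle,\qquad n\ge5.$$
Here the extremal area is $\pm(n-4)\pi$, and it can be recognized from the cyclic order of $2n-4$ ideal points [ABG, Theorem 3.15]. They then adapted their method to obtain an elementary proof of Goldman's theorem [ABG, Theorem 5.1]. The purpose of this article is to prove these two theorems more simply.

There are several known approaches to Goldman's theorem. One can cut the surface into pairs of pants and one-holed tori and study relative Euler classes [Gol2], [Mth]. One can use bounded cohomology or actions on the circle [Mts], [Tol], [BIW], or solve the self-duality equations [Hit]. The proof in [ABG] needs none of this theory. Instead, it shows that many isometries are hyperbolic, determines the cyclic order of their fixed points and of several orbit points, and uses this order to verify that a certain polygon is simple.

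First, we prove the area criterion for both groups at once (Theorem 3.5). A representation and a point $p$ of the plane determine an $m$-gon, where $m=4g$ or $m=n$, and hence $m-2$ oriented triangles. If their areas sum to $(m-4)\pi$, no two of these areas can be nonpositive. So the points $p$ for which a given triangle is 'bad' form a closed set, and these sets are pairwise disjoint. None of them is the whole plane, and therefore they do not cover it (Proposition 3.3). For $p$ outside all of them, the triangles fit together with total angle $2\pi$ and yield the desired hyperbolic structure. The argument involves no subsurfaces, no induction and no analysis. It does not even require knowing that some element has hyperbolic image.

Next, a lemma about arcs of the circle gives the cyclic order criterion for $H_n$ (Theorem 4.3) and the coordinates of [ABG, Corollary 3.17] (Corollary 4.5). Finally, a dimension count shows that the earthquake group acts transitively (Theorem 5.2), which is [ABG, Theorem 4.5]. No result of [ABG] is assumed.

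Several ingredients are borrowed. The polygonal definition of area, the choice of a fixed point in Lemma 3.2, and the construction in Corollary 4.5 come from [ABG]. Bounding a characteristic number by straight triangles goes back to Gromov and Thurston [Gro], and the degree argument for the easy half of Theorem 3.5 is standard. The single negative triangle of a one-vertex triangulation appears, for a vertex at infinity, in [Kas]. Vertices of triangulations are positioned by minimizing an energy in [CdV], where the metric is given in advance, and in [MB], where the aim is to dominate a representation. The idea of spanning a tangent space by twists is familiar from [Wol]. The step that we have not found in the literature is the connectedness argument of Proposition 3.3.

## 2. Preliminaries

Let $\mathbb D$ be the hyperbolic plane of curvature $-1$, with area form $\omega$. We use the Klein model, so that $\overline{\mathbb D}=\mathbb D\cup\partial\mathbb D$ is the closed unit disc and geodesics are straight. Every element of $\mathcal L$ has a fixed point in $\overline{\mathbb D}$. The elements of order $2$ are the reflections $R(q)$ in points $q\in\mathbb D$. For $q\ne q'$, the isometry $R(q')R(q)$ is hyperbolic: it translates the geodesic through $q,q'$ by $2\operatorname{dist}(q,q')$ in the direction from $q$ to $q'$.

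A cycle of at least three points of $\partial\mathbb D$ is *positive* (*negative*) if the points are distinct and come in counterclockwise (clockwise) order.

For $x_0,\dots,x_{k-1}\in\overline{\mathbb D}$, let $\operatorname{Area}(x_0,\dots,x_{k-1})$ be the integral, with respect to $\omega$, of the winding number of the closed broken line with these successive vertices. Winding numbers add, and oppositely directed segments cancel. In particular,
$$\operatorname{Area}(x_0,\dots,x_{k-1})=\sum_{j=1}^{k-2}\operatorname{Area}(x_0,x_j,x_{j+1}).\tag{2.1}$$
Here $\operatorname{Area}(x,y,z)$ is the usual oriented area of a triangle. For a nondegenerate triangle, its absolute value is $\pi$ minus the angle sum. Thus $|\operatorname{Area}(x,y,z)|\le\pi$, with equality exactly for three distinct ideal points. Its sign is that of the Euclidean determinant $\det(y-x,z-x)$, so *the condition $\operatorname{Area}(x,y,z)>0$ is open in $\overline{\mathbb D}^{\,3}$*. All areas are $\mathcal L$-invariant.

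Let $P\subset\mathbb D$ be the regular $m$-gon with angles $2\pi/m$, $m\ge5$, and let $v_0,\dots,v_{m-1}$ be its vertices in counterclockwise order (indices modulo $m$). Its area is $(m-4)\pi$. We pair its sides in one of two ways:

- $m=4g$, and the sides are paired in the standard way that produces $\Sigma$;
- $m=n$, and each side $[v_{j-1},v_j]$ is paired with itself by the reflection $r_j$ in its midpoint.

In both cases, there is one cycle of vertices, with angle sum $2\pi$. By Poincaré's polygon theorem [Mas], the pairings generate a discrete group $\Gamma\le\mathcal L$ with fundamental polygon $P$, and $\Gamma$ is $\pi_1\Sigma$ or $H_n$, respectively. The group $\Gamma$ acts simply transitively both on the tiles $\gamma P$ and on the vertices of the tessellation. Define $g_j\in\Gamma$ by $v_j=g_jv_0$. For $H_n$, we have $g_j=r_j\dots r_1$.

Given a representation $\varrho:\Gamma\to\mathcal L$ and a point $p\in\overline{\mathbb D}$, put
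$$p_j:=\varrho(g_j)p,\qquad\operatorname{Area}\varrho:=\operatorname{Area}(p_0,\dots,p_{m-1}).$$

**2.2. Lemma.** *The number $\operatorname{Area}\varrho$ is the same for all $p\in\overline{\mathbb D}$.*

**Proof.** The values obtained from $p$ and $p'$ differ by $\sum_{j=1}^mB_j$, where $B_j:=\operatorname{Area}(p_{j-1},p_j,p'_j,p'_{j-1})$. Suppose that $\gamma$ pairs the $j$th side with the $k$th one, possibly with $k=j$. Then $\gamma g_{j-1}=g_k$ and $\gamma g_j=g_{k-1}$. Applying $\varrho(\gamma)$, we get $B_j=\operatorname{Area}(p_k,p_{k-1},p'_{k-1},p'_k)=-B_k$. Hence the sum vanishes. ∎

Conjugating $\varrho$ by an orientation-reversing isometry changes the sign of its area. This will allow us to consider only nonnegative areas.

**2.3. Definition.** The diagonals from $v_0$ cut $P$ into $m-2$ triangles, whose $\Gamma$-translates triangulate $\mathbb D$. For $p\in\mathbb D$, define $\varphi_p:\mathbb D\to\mathbb D$ on the vertices by $\varphi_p(\gamma v_0):=\varrho(\gamma)p$. To extend it over a triangle with vertices $u_1,u_2,u_3$, represent points by vectors of the hyperboloid model and send the ray through $\sum t_iu_i$, $t_i\ge0$, to the ray through $\sum t_i\varphi_p(u_i)$.

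The map $\varphi_p$ is continuous, smooth on each triangle, and *equivariant*: $\varphi_p\circ\gamma=\varrho(\gamma)\circ\varphi_p$. It sends each triangle onto the geodesic triangle spanned by the images of its vertices, homeomorphically if the latter is nondegenerate. By (2.1),
$$\operatorname{Area}\varrho=\int_P\varphi_p^*\omega.\tag{2.4}$$

**2.5. Remark.** For $\pi_1\Sigma$, formula (2.4) identifies $\operatorname{Area}\varrho$ with the usual Toledo invariant, which is $2\pi$ times the Euler number up to a sign convention. Indeed, any two equivariant maps are equivariantly homotopic, so the integral depends neither on the map nor on the fundamental domain. In [ABG, Section 5], the same integral is computed over a doubled $n$-gon with $n=2g+2$. The value $2(n-4)\pi$ appearing there is our $(4g-4)\pi$.

## 3. W. M. Goldman's Theorem

Let $\Gamma$ be either of the above groups and let $\varrho:\Gamma\to\mathcal L$ be a representation. For $1\le j\le m-2$, put $a_j(p):=\operatorname{Area}(p_0,p_j,p_{j+1})$. By (2.1) and Lemma 2.2,
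$$a_1(p)+\dots+a_{m-2}(p)=\operatorname{Area}\varrho\qquad\text{for all }p\in\overline{\mathbb D}.\tag{3.1}$$

**3.2. Lemma.** *We have $|\operatorname{Area}\varrho|\le(m-4)\pi$. Let $2\le k\le m-2$ and let $p\in\overline{\mathbb D}$ be a fixed point of $\varrho(g_k)$. Then $\operatorname{Area}\varrho=(m-4)\pi$ if and only if $a_j(p)=\pi$ for all $j\notin\{k-1,k\}$.*

**Proof.** Since $p_k=p_0$, we have $a_{k-1}(p)=a_k(p)=0$. The other $m-4$ terms of (3.1) lie in $[-\pi,\pi]$. ∎

**3.3. Proposition.** *If $\operatorname{Area}\varrho=(m-4)\pi$, then there exists $p\in\mathbb D$ such that $a_j(p)>0$ for all $j$.*

**Proof.** The sets $Z_j:=\{p\in\mathbb D\mid a_j(p)\le0\}$ are closed in $\mathbb D$. They are pairwise disjoint: if two terms of (3.1) were nonpositive, the sum would be less than $(m-4)\pi$, because each of the other $m-4$ terms is less than $\pi$. A connected space is not a finite disjoint union of proper closed subsets. So it suffices to show that $Z_j\ne\mathbb D$ for every $j$.

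Unless $(m,j)=(5,2)$, one of the values $k=2$, $k=m-2$ satisfies $j\notin\{k-1,k\}$. By Lemma 3.2, $a_j=\pi$ at a fixed point of $\varrho(g_k)$. Hence $a_j>0$ at the nearby points of $\mathbb D$.

If $(m,j)=(5,2)$, then $\Gamma=H_5$ and $g_1^2=1$. So $\varrho(g_1)$ fixes a point of $\mathbb D$. This point lies in $Z_1$ and therefore not in $Z_2$. ∎

**3.4. Lemma.** *For $\varrho$ and $p$ as in Proposition 3.3, the map $\varphi_p$ is a homeomorphism.*

**Proof.** Every triangle is mapped homeomorphically, with its orientation preserved. Two triangles with a common edge are therefore sent to opposite sides of the image of that edge. Thus $\varphi_p$ is a local homeomorphism away from the vertices.

Since $\Gamma$ is simply transitive on tiles and on vertices, the corners at a given vertex consist of exactly one translate of each corner of each of the $m-2$ triangles in $P$. Their images follow one another counterclockwise, with total angle
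$$\sum_{j=1}^{m-2}\big(\pi-a_j(p)\big)=(m-2)\pi-(m-4)\pi=2\pi.$$
So $\varphi_p$ is a local homeomorphism at the vertices as well.

Pull back the hyperbolic metric, using the restrictions of $\varphi_p$ as charts. The resulting metric is $\Gamma$-invariant, and it is complete because $P$ is compact. A local isometry from a complete surface to a connected one is a covering. As $\mathbb D$ is simply connected, $\varphi_p$ is a homeomorphism. ∎

**3.5. Theorem** ([Gol1], [ABG, Theorems 3.15 and 5.1])**.** *Let $\Gamma=\pi_1\Sigma$ and $m=4g\ge8$, or let $\Gamma=H_n$ and $m=n\ge5$. A representation $\varrho:\Gamma\to\mathcal L$ is faithful and discrete if and only if $\operatorname{Area}\varrho=\pm(m-4)\pi$.*

**Proof.** Suppose that $\operatorname{Area}\varrho=\pm(m-4)\pi$. We may assume that the sign is $+$. By Proposition 3.3 and Lemma 3.4, we have $\varrho(\gamma)=\varphi_p\circ\gamma\circ\varphi_p^{-1}$ for a suitable $p$ and all $\gamma\in\Gamma$. Hence the action defined by $\varrho$ is faithful and properly discontinuous, and $\varrho$ is faithful and discrete.

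Conversely, let $\varrho$ be faithful and discrete. Take a torsion-free subgroup $\Gamma'\le\Gamma$ of finite index $d$. (By Selberg's lemma, every finitely generated group of real matrices has one.) Both $\Gamma'$ and $\varrho\Gamma'$ act freely on $\mathbb D$. Any $\varphi_p$ induces a map $\psi:\mathbb D/\Gamma'\to\mathbb D/\varrho\Gamma'$ of aspherical oriented surfaces. It is an isomorphism on fundamental groups, hence a homotopy equivalence. Therefore the second surface is closed and has the same genus as the first, and $\deg\psi=\pm1$. By the Gauss–Bonnet formula, both surfaces have area $d(m-4)\pi$. Now (2.4) gives
$$d\operatorname{Area}\varrho=\int_{\mathbb D/\Gamma'}\psi^*\omega=\pm d(m-4)\pi.\qquad∎$$

**3.6. Remark.** The criterion is effective for both groups. Let $p$ be any fixed point of $\varrho(g_{m-2})$. By Lemma 3.2, $\operatorname{Area}\varrho=(m-4)\pi$ if and only if the triples $p_0,p_j,p_{j+1}$, $1\le j\le m-4$, are positive cycles in $\partial\mathbb D$. Equivalently, $p_0,p_1,\dots,p_{m-3}$ is a positive cycle.

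## 4. Hyperelliptic Teichmüller Space

From now on, $\Gamma=H_n$ and the indices of the $r_i$ are taken modulo $n$. Let $\mathcal R^\pm H_n$ be the space of representations of area $\pm(n-4)\pi$, and put $\mathcal H_n^\pm:=\mathcal R^\pm H_n/\mathcal L$, where $\mathcal L$ acts by conjugation. By Theorem 3.5, $\mathcal H_n^+\sqcup\mathcal H_n^-$ is the Teichmüller space of $H_n$.

**4.1. Definition** ([ABG, Definition 3.12])**.** Suppose that $\varrho(r_ir_{i-1})$ is hyperbolic, with repeller $b_0$ and attractor $e_0$. For $1\le j\le n-2$, put $b_j:=\varrho(r_{i+j})b_{j-1}$ and $e_j:=\varrho(r_{i+j})e_{j-1}$. As $r_{i+n-2}\dots r_{i+1}=(r_ir_{i-1})^{-1}$, we have $b_{n-2}=b_0$ and $e_{n-2}=e_0$. The *$i$-cycle* of $\varrho$ is $b_0,e_0,b_1,e_1,\dots,b_{n-3},e_{n-3}$.

**4.2. Lemma.** *Let $k\ge3$. Let points $b_j\ne e_j$ of $\partial\mathbb D$ and reflections $R_j$ in points, indexed modulo $k$, satisfy $R_jb_{j-1}=b_j$ and $R_je_{j-1}=e_j$.*

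1. *If the cycles $b_0,\dots,b_{k-1}$ and $e_0,\dots,e_{k-1}$ are positive, then so is one of the cycles $b_0,e_0,\dots,b_{k-1},e_{k-1}$ and $e_0,b_0,\dots,e_{k-1},b_{k-1}$.*
2. *If $b_0,e_0,\dots,b_{k-1},e_{k-1}$ is positive, then $w:=R_k\dots R_1$ is hyperbolic with attractor $b_0$ and repeller $e_0$.*

**Proof.** Write $(x,y)$ and $[x,y)$ for the open and half-open counterclockwise arcs from $x$ to $y$. The reflection $R_{j+1}$ interchanges $b_j$ and $b_{j+1}$ and preserves the orientation of $\partial\mathbb D$. So it interchanges the arcs $(b_j,b_{j+1})$ and $(b_{j+1},b_j)$.

(1) There is a $j$ with $e_j\ne b_{j+1}$, since $e_0=b_1$ implies $e_1=b_0\ne b_2$. If $e_j\in(b_{j+1},b_j)$, then $e_{j+1}\in(b_j,b_{j+1})$, and so $b_j\in(e_j,e_{j+1})$. Exchanging the letters $b$ and $e$ if necessary, we may therefore assume that $e_j\in(b_j,b_{j+1})$.

It suffices to show that this property passes from $j$ to $j+1$. We know that $e_{j+1}\in(b_{j+1},b_j)$. If $e_{j+1}\notin(b_{j+1},b_{j+2})$, then $e_{j+1}\in[b_{j+2},b_j)$, and applying $R_{j+2}$ gives $e_{j+2}\in[b_{j+1},b_{j+2})$. Then $e_j,e_{j+2},e_{j+1}$ is a positive cycle, contrary to the hypothesis.

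(2) The arc $I_j:=(e_{j-1},b_j)$ is a proper part of $(e_{j+1},b_j)$, and $R_{j+1}$ maps the latter arc onto $I_{j+1}$. Hence $wI_0\subsetneq I_0$. Since $w\ne1$ fixes $b_0$ and $e_0$, it is hyperbolic. It shrinks the arc $I_0$, which ends at $b_0$ and whose closure misses $e_0$. So $b_0$ is the attractor. ∎

**4.3. Theorem** ([ABG, Theorem 3.15])**.** *For every representation $\varrho:H_n\to\mathcal L$ and every $i$, these conditions are equivalent:*

- *$\varrho$ is faithful and discrete;*
- *$\operatorname{Area}\varrho=\pm(n-4)\pi$;*
- *$\varrho(r_ir_{i-1})$ is hyperbolic and the $i$-cycle is positive or negative.*

*The sign of the cycle is that of the area.*

**Proof.** By Theorem 3.5, only the last two conditions need to be compared, and it is enough to treat the positive sign. A cyclic shift of the generators does not change the area, so we take $i=n$. Then $b_0$ and $e_0$, when defined, are the attractor and the repeller of $w:=\varrho(g_{n-2})=\varrho(r_nr_{n-1})^{-1}$.

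If the $n$-cycle is positive, then so is $b_0,\dots,b_{n-3}$, and $\operatorname{Area}\varrho=(n-4)\pi$ by Remark 3.6.

Conversely, let $\operatorname{Area}\varrho=(n-4)\pi$. Since $\varrho$ is faithful, the $\varrho(r_j)$ are reflections in distinct points, and $\varrho(r_nr_{n-1})$ is hyperbolic. By Remark 3.6, the cycles $b_0,\dots,b_{n-3}$ and $e_0,\dots,e_{n-3}$ are positive, so Lemma 4.2(1) applies. Its second alternative would make $e_0$ the attractor of $w$ by Lemma 4.2(2). Hence the first alternative holds. ∎

**4.4. Corollary** ([ABG, Corollary 3.16])**.** *A representation $\varrho:H_5\to\mathcal L$ that sends no $r_i$ to $1$ is faithful and discrete.*

**Proof.** A product of two reflections in points never has order $2$, so $\varrho(g_3)\ne1$. Thus $\varrho(g_3)=\varrho(r_4r_5)$ is hyperbolic. Let $p\in\partial\mathbb D$ be one of its fixed points. Reflections in points fix no ideal point, and $p_3=p_0$, so $p_0,p_1,p_2$ are distinct. Hence $\operatorname{Area}\varrho=a_1(p)=\pm\pi$. ∎

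Regard $\overline{\mathbb D}$ as a subset of $\mathbb C$. Let $\mathcal K_n^+$ (respectively, $\mathcal K_n^-$) be the space of tuples $(z_1,\dots,z_{2n-6})$ for which the cycle $-1,1,z_1,\dots,z_{2n-6}$ is positive (respectively, negative). In the coordinates $\arg z_j$, it is an open simplex.

**4.5. Corollary** ([ABG, Corollary 3.17])**.** *There are homeomorphisms $\mathcal R^\pm H_n\simeq\mathcal L\times\mathcal K_n^\pm$ and $\mathcal H_n^\pm\simeq\mathcal K_n^\pm$.*

**Proof.** Let $\varrho\in\mathcal R^+H_n$ and write $\varrho(r_j)=R(q_j)$. Associate to $\varrho$ its positive $n$-cycle and the point $q_n$ on the geodesic joining $b_0$ and $e_0$.

Any positive cycle $b_0,e_0,\dots,b_{n-3},e_{n-3}$, together with any such point $q_n$, arises from exactly one $\varrho$. Indeed, for $1\le j\le n-2$, the point $q_j$ has to be the crossing of the geodesics $[b_{j-1},b_j]$ and $[e_{j-1},e_j]$, where $b_{n-2}=b_0$ and $e_{n-2}=e_0$. With this choice, Lemma 4.2(2) shows that $w:=R(q_{n-2})\dots R(q_1)$ is hyperbolic with attractor $b_0$ and repeller $e_0$. Since $q_n$ lies on the axis of $w$, exactly one point $q_{n-1}$ satisfies $R(q_n)R(q_{n-1})=w^{-1}$. The resulting representation has the prescribed $n$-cycle and lies in $\mathcal R^+H_n$ by Theorem 4.3.

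This bijection is $\mathcal L$-equivariant and continuous in both directions. The group $\mathcal L$ acts simply transitively on the triples $(b_0,e_0,q_n)$. After we move this triple to $(-1,1,0)$, the remaining points of the cycle form an arbitrary element of $\mathcal K_n^+$. The negative case is symmetric. ∎

## 5. Earthquake Group

We view $\mathcal R^\pm H_n$ as a subset of $\mathbb D^n$ by means of the points $q_j$ with $\varrho(r_j)=R(q_j)$.

**5.1. Definition** ([ABG, Definition 3.5])**.** The *simple earthquake* $E_i(t)$, $t\in\mathbb R$, slides both $q_{i-1}$ and $q_i$ along the geodesic directed from $q_{i-1}$ to $q_i$ by the signed distance $t\operatorname{dist}(q_{i-1},q_i)$. It leaves the other $q_j$ in place. The *earthquake group* $\mathcal E_n$ is generated by all the $E_i(t)$ and acts from the right.

Since $E_i(t)$ preserves $R(q_i)R(q_{i-1})$, it preserves the relation $r_n\dots r_1=1$ and the $i$-cycle. By Theorem 4.3, it preserves $\mathcal R^\pm H_n$.

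**5.2. Theorem** ([ABG, Theorem 4.5])**.** *Each of the spaces $\mathcal R^+H_n$ and $\mathcal R^-H_n$ is a single $\mathcal E_n$-orbit.*

**Proof.** By Corollary 4.5, $\mathcal R^\pm H_n$ is a connected manifold of dimension $2n-3$. So it suffices to show that the orbit of any $\varrho$ contains a neighbourhood of $\varrho$.

For $3\le j\le n$, put $F_j(t):=E_{j-1}(1)E_j(t)E_{j-1}(-1)$. The earthquake $E_{j-1}(1)$ replaces the pair $q_{j-2},q_{j-1}$ with $q_{j-1},R(q_{j-1})q_{j-2}$. Hence $F_j(t)$ moves $q_j$, with nonzero speed, along the geodesic through $q_j$ and $R(q_{j-1})q_{j-2}$. The earthquake $E_j(t)$ moves $q_j$ along the geodesic through $q_j$ and $q_{j-1}$. Neither of them moves $q_{j+1},\dots,q_n$.

These two geodesics are distinct. Otherwise $q_{j-2},q_{j-1},q_j$ would be collinear, $R(q_j)$ would interchange the fixed points of $\varrho(r_{j-1}r_{j-2})$, and we would have $b_1=e_0$ in the $(j-1)$-cycle.

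It follows that the velocities at $\varrho$ of the $2n-3$ flows $E_2,E_3,F_3,\dots,E_n,F_n$ are linearly independent: in a vanishing linear combination, inspect the components at $q_n,q_{n-1},\dots,q_2$ in turn. Thus the smooth map
$$\mathbb R^{2n-3}\to\mathbb D^n,\qquad(t_1,\dots,t_{2n-3})\mapsto\varrho E_2(t_1)E_3(t_2)F_3(t_3)\dots E_n(t_{2n-4})F_n(t_{2n-3})$$
is injective near $0$. It takes values in $\mathcal R^\pm H_n$. By invariance of domain, its image contains a neighbourhood of $\varrho$ in $\mathcal R^\pm H_n$. ∎
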